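\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\wt}{wt}
\def\half{\tfrac12}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\Ac{\mathcal A}\def\Bc{\mathcal B}\def\Dc{\mathcal D}\def\Fc{\mathcal F}
\def\Kc{\mathcal K}\def\Oc{\mathcal O}\def\Pc{\mathcal P}\def\Qc{\mathcal Q}
\def\af{\mathfrak a}\def\gf{\mathfrak g}\def\kf{\mathfrak k}\def\lf{\mathfrak l}
\def\nf{\mathfrak n}\def\pp{\mathfrak p}\def\uf{\mathfrak u}
\def\Lrm{\mathrm L}\def\Prm{\mathrm P}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
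\newtheorem{definition}[thm]{Definition}

\title[Matsumoto--Yor and $\Theta$-positivity]{Matsumoto--Yor processes on $\Theta$-positive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Matsumoto--Yor theorem has been extended to split Lie groups by O'Connell and Chhaibi, and to symmetric cones with a scalar drift by Rider--Valk\'o and Chhaibi--Defosseux. We prove a theorem which contains both extensions. It holds, in discrete and in continuous time, for every simple Lie group with a $\Theta$-positive structure in the sense of Guichard--Wienhard. This adds the groups $SO(p,q)$ and four exceptional groups. In continuous time the drift may be any positive eigenfunction of the Laplacian, which answers a question raised by O'Connell for positive definite matrices.

We identify the conditional law and the generator, and we obtain a Dufresne identity with its exact range of validity. Conversely, under a non-degeneracy assumption, the Markov property forces $\Theta$-positivity.
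\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and earlier work}
Throughout, $\Fc^X_t$ is the $\sigma$-field generated by a process $X$ up to time $t$.

Let $\beta$ be a real Brownian motion with drift $\nu$. Jim Pitman discovered that $\beta_t-2\inf_{s\le t}\beta_s$ is Markovian, although it carries strictly less information than $\beta$ \cite{Pi,RP}. Hiroyuki Matsumoto and Marc Yor found an exponential form of this phenomenon.

\begin{thm}[Matsumoto--Yor \cite{MY}]\label{thm:MY}
The process $Z_t=e^{\beta_t}\int_0^te^{-2\beta_s}ds$ is Markovian. Given $\Fc_t^Z$, the variable $e^{\beta_t}$ has the generalized inverse Gaussian (GIG) law proportional to $x^{\nu-1}\exp\left(-(x+x^{-1})/(2Z_t)\right)dx$.
\end{thm}

A companion result of Daniel Dufresne \cite{Du} says that $\int_0^\infty e^{-2\beta_s}ds$ has an inverse gamma law when $\nu>0$. Both statements belong to the group $SL_2(\R)$, and they have been generalized along two lines.

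The first line raises the rank and keeps the noise commutative. Neil O'Connell \cite{OC12} treated type $A$, and Reda Chhaibi \cite{Ch13} all split groups. A Brownian motion on a Cartan subalgebra drives a totally positive process, whose ``highest weight'' is a diffusion governed by the quantum Toda Hamiltonian. The corresponding Dufresne identities are in \cite{BO,Ch15}.

The second line keeps the $2\times2$ shape and makes the noise non-commutative. Brian Rider and Benedek Valk\'o \cite{RV} treated real symmetric matrices, and Philippe Bougerol \cite{Bo} obtained related results for singular values. Discrete time versions appear in \cite{ABO} and, for scalars, in \cite{Her}. Reda Chhaibi and Manon Defosseux then reached all symmetric cones. Let $E$ be a simple Euclidean Jordan algebra with unit $e$ and open cone $E_+$, and let $d^*x$ be the invariant measure of $E_+$. Let $g$ be a left Brownian motion on the automorphism group of $E_+$ with drift $2p\,\mathrm{id}$, normalized as in Subsection \ref{sub:jordan}. Put
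\begin{equation}\label{eq:CD}
\iota_t=\int_0^t(g_s^*)^{-1}(e)\,ds,\qquad \ell_t=g_t^*(\iota_t),\qquad \lambda_t=g_t^*(\iota_t^2).
\end{equation}

\begin{thm}[Chhaibi--Defosseux \cite{CD}]\label{thm:CD}
The process $\lambda$ is Markovian. Given $\Fc_t^\lambda$, the law of $\ell_t$ is proportional to
$$\det(x)^p\exp\left(-\half\langle\lambda_t^{-1},x\rangle-\half\langle e,x^{-1}\rangle\right)d^*x .$$
\end{thm}

They deduce this from a discrete time version, and they show that $\iota_\infty$ is inverse Wishart when $p>\dim E/r-1$, where $r$ is the rank of $E$. The drift here has a single parameter. For real symmetric matrices, O'Connell \cite[Section 5]{OC21} considered drifts given by a general positive eigenfunction of the Laplacian and found the intertwining of generators. He stated the resulting Markov property for the process started from the identity, and a Dufresne identity for spherical drifts, subject to analytic hypotheses which he left unproved. Section 10 of his paper studies such Dufresne identities for complex matrices.

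\subsection{Setting and contributions}
Olivier Guichard and Anna Wienhard \cite{GW} have extended total positivity to certain pairs $(G,\Theta)$, where $\Theta$ is a set of simple restricted roots. There are four families of such pairs. The first consists of the split groups. The second consists of the Hermitian groups of tube type, which are the conformal groups of Euclidean Jordan algebras. We show that this notion is the one behind the Matsumoto--Yor property, and we improve Theorem \ref{thm:CD} in the following ways.

\begin{itemize}
\item The Markov property and the conditional law hold for all four families, in discrete time (Theorem \ref{thm:discrete}) and in continuous time (Theorem \ref{thm:main}). To our knowledge no such result was known for the last two families.
\item In continuous time the drift is an arbitrary positive eigenfunction, and the generator is explicit. This is already new for symmetric cones, and it proves the Markov property expected in \cite[Section 5]{OC21}.
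\item The Dufresne identity holds for vector drifts, under a necessary and sufficient condition (Theorem \ref{thm:dufresne}). For real matrices and spherical drifts, the density is the one predicted in \cite{OC21}.
\item Under a non-degeneracy assumption, the same construction is not Markovian outside the four families (Theorem \ref{thm:converse}).
\end{itemize}

The proof uses no scaling limit. A unipotent group acts locally on paths without changing the highest weight process, and the Girsanov density of this action depends only on the endpoint of the path. This determines the conditional law.

Several ingredients are borrowed. The positive semigroup is that of \cite{GW}. In the split case, the superpotential and the associated integrals are those of \cite{BK,Ri}, their use as conditional laws is due to \cite{OC12,Ch13}, and the path transformations come from \cite{BBO,Ch13}. For $SL_2$, absolute continuity under such transformations was studied in \cite{DMY}. Yuu Hariya \cite{Ha} derives a Girsanov-type formula from the results of Matsumoto and Yor; we argue in the opposite direction.

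\section{Intuition and main theorems}

\subsection{A symmetry of the scalar process}
Take $\nu=0$ in Theorem \ref{thm:MY}. For small $a$, put $\widetilde\beta_t=\beta_t+\log(1+a\int_0^te^{-2\beta_s}ds)$ and $h_t=ae^{-\beta_t-\widetilde\beta_t}$. Then $d\widetilde\beta=d\beta+h\,dt$ and
$$
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}e^{\beta_t}&0\\Z_t&e^{-\beta_t}\end{pmatrix}
=\begin{pmatrix}e^{\widetilde\beta_t}&0\\Z_t&e^{-\widetilde\beta_t}\end{pmatrix}
\begin{pmatrix}1&h_t\\0&1\end{pmatrix}.
$$
The path $Z$ is unchanged, while $e^{\beta_t}/Z_t$ is translated by $a$. By It\^o's formula,
$$\exp\Big(-\int_0^th\,d\beta-\half\int_0^th^2ds\Big)=\frac{F(\widetilde\beta_t,Z_t)}{F(\beta_t,Z_t)},\qquad F(x,z)=z\,e^{-x-\cosh(x)/z}.$$
This suggests that, given $\Fc_t^Z$, the variable $e^{\beta_t}/Z_t$ has a Lebesgue density proportional to $F$. That is exactly the GIG law of Theorem \ref{thm:MY}. We shall turn this observation into a proof, in the following framework.

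\subsection{\texorpdfstring{$\Theta$}{Theta}-positive structures, definitions}\label{sub:def}
Let $G$ be a connected Lie group of real $n_0\times n_0$ matrices, stable under the transposition $g\mapsto g^*$, whose Lie algebra $\gf$ is simple and non-compact. Let $\kappa$ be a positive multiple of the Killing form. Then $(x,y)=\kappa(x,y^*)$ is a scalar product on $\gf$, with norm $|\cdot|$. The operator norm is written $\|\cdot\|$.

Fix a maximal abelian subspace $\af$ of symmetric elements of $\gf$, a system of simple restricted roots, and a non-empty subset $\Theta$ of this system. Define $D\in\af$ by $\alpha(D)=1$ for $\alpha\in\Theta$, and $\alpha(D)=0$ for the other simple roots. Let $\gf_j$ be the eigenspace of $\ad D$ for the eigenvalue $j$, and put
$$\lf=\gf_0=\kf\oplus\pp,\qquad \uf=\bigoplus_{j\ge1}\gf_j,\qquad \gf_1=\bigoplus_{\alpha\in\Theta}\uf_\alpha .$$
Here $\kf$ and $\pp$ are the antisymmetric and symmetric parts of $\lf$, and $\uf_\alpha$ is the sum of the root spaces in $\gf_1$ whose root involves $\alpha$. Let $L$, $K$, $U$ be the connected subgroups with Lie algebras $\lf$, $\kf$, $\uf$. The opposite unipotent group is $U^*$.

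The pair $(G,\Theta)$ is \emph{$\Theta$-positive} if every $\uf_\alpha$ contains a non-zero $\Ad(L)$-invariant closed convex cone which contains no line. By \cite[Theorem 1.1]{GW}, this happens exactly in the following cases, up to local isomorphism.
\begin{enumerate}
\item $G$ is split and $\Theta$ consists of all simple roots.
\item $G$ is Hermitian of tube type and $\Theta$ consists of the long simple root.
\item $G=SO_0(m+1,m+k)$ with $m,k\ge2$, and $\Theta$ consists of the $m$ long simple roots.
\item $G$ is the real form of $F_4$, $E_6$, $E_7$ or $E_8$ with restricted root system $F_4$, and $\Theta$ consists of the two long simple roots.
\end{enumerate}
By Lemma \ref{lem:cones}, $\Theta$-positivity amounts to the existence of $e\in\gf_1$ such that, with $f=e^*$,
$$\text{(H1)}\quad [e,f]=2D,\qquad\qquad \text{(H2)}\quad \Ad(k)e=e\ \text{ for all }k\in K.$$
We fix such an element $e$. The triple $(e,2D,f)$ integrates to a morphism $SL_2(\R)\to G$. Hence $w=\exp(-e)\exp(f)\exp(-e)$ satisfies $w^*=w^{-1}$, $\Ad(w)D=-D$ and $\Ad(w)e=-f$. By (H2), $w$ commutes with $K$.

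Let $\Bc$ be the connected component of $\exp(f)$ in $U^*L\cap UwLU$. It is a semigroup (Proposition \ref{prop:chart}). Each $b\in\Bc$ can be written uniquely as
\begin{equation}\label{eq:bruhat}
b=n\,\wt(b)=u_1(b)\,w\,\hw(b)\,u_2(b),
\end{equation}
with $n\in U^*$ and $u_1(b),u_2(b)\in U$. Following \cite{Ch13}, we call $\wt(b)\in L$ the \emph{weight} and $\hw(b)\in L$ the \emph{highest weight}. The pair $(u_1,\hw)$ is a diffeomorphism from $\Bc$ onto $U_{>0}\times L$, where $U_{>0}$ is an open connected subset of $U$.

Define characters $\chi:U\to\R$ and $\delta:L\to\R_+^*$ by $\chi(u)=\kappa(f,\log u)$ and $\delta(g)=\det(\Ad(g)|_\uf)^{1/2}$. The \emph{superpotential} $W$ and the density $F$ are
$$W(b)=\chi(u_1(b))+\chi(u_2(b)),\qquad F(b)=\frac{\delta(\hw b)}{\delta(\wt b)}\exp(-W(b)).$$
Let $du$ be a Haar measure on $U$. For $z\in L$, let $m_z$ be the measure $F(b)\,du_1$ on the fibre $\Bc(z)=\{b\in\Bc\ ;\ \hw(b)=z\}$.

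\medskip\noindent{\bf Drifts.}
Elements of $\gf$ act on functions as left-invariant vector fields. Given an orthonormal basis $(X_i)$ of $\pp$, put $\Delta=\sum_iX_i^2$ and $\nabla\Phi=\sum_i(X_i\Phi)X_i$. On functions on $L/K$, the operator $\Delta$ is the Laplace--Beltrami operator.

\begin{definition}
A drift is a smooth function $\varphi:L/K\to\R_+^*$ with $\varphi(1)=1$ and $\half\Delta\varphi=c\,\varphi$ for some $c\in\R$. We write $\varphi(b)=\varphi(\wt b)$ and set
$$\psi_\varphi(z)=\int\varphi\,dm_z,\qquad \Kc_\varphi(z,db)=\frac{\varphi(b)\,m_z(db)}{\psi_\varphi(z)}.$$
\end{definition}

The integral is finite by Lemma \ref{lem:estimates}. Let $L=N_L\exp(\af)K$ be the Iwasawa decomposition, let $A(g)\in\af$ be the middle coordinate of $g$, and let $\rho_L$ be the half-sum of the positive roots of $\lf$, counted with multiplicity. A drift is \emph{of type} $\mu\in\af^*$ if
$$\varphi(g)=\int_K\exp\big((\mu+\rho_L)(A(kg))\big)\,\sigma(dk)$$
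for a probability measure $\sigma$ on $K$. Any such function is a drift, with $2c=|\mu|^2-|\rho_L|^2$. Positive characters of $L$ are examples. When $\sigma$ is the Haar measure one gets the spherical function $\phi_\mu$, which depends only on the orbit of $\mu$ under the Weyl group of $L$ \cite[Theorem IV.4.3]{He}. Since $A(sg)=A(s)+A(g)$ for $s\in N_L\exp(\af)$, every drift of type $\mu$ satisfies
\begin{equation}\label{eq:mean}
\int_K\varphi(gkg')\,dk=\varphi(g)\,\phi_\mu(g').
\end{equation}

\subsection{Main theorem in discrete time}
Let $\pi$ be a compactly supported measure on $L$, invariant under conjugation by $K$, such that $m_\pi=\int m_z\,\pi(dz)$ is a probability measure. Under $\P$, let $b_1,b_2,\dots$ be independent with law $m_\pi$. Put
$$B_n=b_1\cdots b_n,\qquad Z_n=\hw(B_n).$$
For a drift $\varphi$ of type $\mu$, let $c_\pi=\int\varphi\,dm_\pi$. We shall see that $c_\pi^{-n}\varphi(B_n)$ is a martingale. Let $\P^\varphi$ be the law with this density on $\Fc_n^B$. If $\varphi$ is a character, the increments remain i.i.d.

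\begin{thm}[Main Theorem, discrete time]\label{thm:discrete}
Under $\P^\varphi$, the following holds.
\begin{enumerate}
\item $(Z_n\ ;\ n\ge1)$ is a homogeneous Markov chain. So is $(Z_nK)$, and so is $(KZ_n)$ if $\varphi$ is left $K$-invariant.
\item The conditional law of $B_n$ given $\Fc_n^Z$ is $\Kc_\varphi(Z_n,\cdot)$.
\end{enumerate}
\end{thm}

\subsection{Theorems in continuous time}
Let $X$ be the sum of a standard Brownian motion on $\pp$ and an independent centered Brownian motion on $\kf$, whose covariance is $\Ad(K)$-invariant and possibly zero. Starting from the identity, solve
\begin{equation}\label{eq:SDE}
dg_t=g_t\circ dX_t,\qquad dN_t=N_t\,\Ad(g_t)f\,dt .
\end{equation}
Then $B_t=N_tg_t\in U^*L$ solves the Stratonovich equation $dB_t=B_t\circ(dX_t+f\,dt)$. Let $\P$ be the law of $g$ and $\Ac$ its generator. Thus $\Ac$ is $\half\Delta$ plus a sum of squares of elements of $\kf$. For a drift $\varphi$, let $\P^\varphi$ be the law with density $\exp(-ct)\varphi(g_t)$ on $\Fc_t^g$. Finally, define the Toda potential
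$$V(z)=\kappa(e,\Ad(z)f),\qquad z\in L.$$

\begin{thm}[Main Theorem, continuous time]\label{thm:main}
We have $B_t\in\Bc$ for all $t>0$. Put $Z_t=\hw(B_t)$. For every drift $\varphi$, the following holds under $\P^\varphi$.
\begin{enumerate}
\item $(Z_t\ ;\ t>0)$ is a homogeneous Markov process. So is $(Z_tK)$, and so is $(KZ_t)$ if $\varphi$ is left $K$-invariant.
\item The conditional law of $B_t$ given $\Fc_t^Z$ is $\Kc_\varphi(Z_t,\cdot)$. In particular $\Fc_t^Z\varsubsetneq\Fc_t^g$.
\item The function $\psi_\varphi$ is smooth and satisfies $(\half\Delta-V)\psi_\varphi=c\,\psi_\varphi$. The process $Z$ solves the martingale problem, on $C_c^\infty(L)$, for the generator
$$\Phi\longmapsto\Ac\Phi+\kappa(\nabla\log\psi_\varphi,\nabla\Phi).$$
\end{enumerate}
\end{thm}

For $x$ in the open set $\Oc=U^*LU$, we write $x=[x]_-[x]_0[x]_+$ for its Gauss decomposition. Let $e=\sum_{\gamma\in\Gamma}e^\gamma$ be the decomposition of $e$ into non-zero root vectors. This defines a set of roots $\Gamma$.

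\begin{thm}[Dufresne identity]\label{thm:dufresne}
Let $\varphi$ be a drift of type $\mu$. If $(\mu,\gamma)>0$ for all $\gamma\in\Gamma$, then $N_t$ converges $\P^\varphi$-almost surely to some $N_\infty\in\Bc$. The variable $u_1(N_\infty)$, which determines $N_\infty$, has a law proportional to
\begin{equation}\label{eq:gamma}
\exp(-\chi(u))\,\frac{\varphi([uw]_0)}{\delta([uw]_0)}\,du\qquad\text{on }U_{>0}.
\end{equation}
For all other $\mu$, almost surely $\|N_t\|\to\infty$.
\end{thm}

For the converse we drop $\Theta$-positivity and assume only (H1). The time $\zeta=\inf\{t>0\ ;\ B_t\notin UwLU\}$ is still positive. We define $Z_t$ by \eqref{eq:bruhat} for $0<t<\zeta$, and send it to a cemetery point afterwards.

\begin{thm}[Converse]\label{thm:converse}
Let $\Theta$ be arbitrary and let $e\in\gf_1$ satisfy {\rm(H1)}. Assume that $X$ is the standard Brownian motion on $\pp$ and that $\pp$ generates the Lie algebra $\lf$. Then $Z$ is Markovian under $\P$ if and only if {\rm(H2)} holds. In particular, the Markov property implies that $(G,\Theta)$ is $\Theta$-positive.
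\end{thm}

\section{Comments and examples}

\subsection{The example of Jordan algebras}\label{sub:jordan}
Let $E$ be a simple Euclidean Jordan algebra of rank $r$, with multiplication operators $\Lrm(x)$, quadratic representation $\Prm$ and scalar product $\langle x,y\rangle=\Tr(x\cdot y)$. Let $G$ be the identity component of its conformal group \cite[Chapter X]{FK}, viewed in the adjoint representation. Then $U$ consists of the translations $t_x$, so that $\gf_1=E$. The group $L$ is the identity component of the automorphism group of $E_+$, called $G$ in \cite{CD}. We take for $e$ the unit of $E$. Then
$$D=\mathrm{id},\qquad w(\xi)=-\xi^{-1},\qquad t_x^*(\xi)=(\xi^{-1}+x)^{-1},\qquad [x,f]=2\Lrm(x).$$
The form $\kappa(f,\cdot)$ on $E$ is $K$-invariant, so we can scale $\kappa$ to have $\chi(t_x)=\half\Tr x$. Invariance of $\kappa$ then gives $\kappa(\Lrm(x),\Lrm(y))=\frac14\langle x,y\rangle$, which is the normalization of the noise in \cite{CD}.

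For invertible $x$, Hua's identity reads
\begin{equation}\label{eq:hua}
t_x^*=t_{x^{-1}}\,w\,\Prm(x)\,t_{x^{-1}} .
\end{equation}
With the notation \eqref{eq:CD} we have $N_t=t_{\iota_t}^*$, and therefore
$$u_1(B_t)=t_{\iota_t^{-1}},\qquad Z_t=\Prm(\iota_t)g_t,\qquad u_2(B_t)=t_{\ell_t^{-1}} .$$
It follows that $\lambda_t=Z_t^*(e)$, $\ell_t=Z_t^*(\iota_t^{-1})$ and $g_t=(Z_t^*)^{-1}\Prm(\ell_t)$. Moreover $[t_xw]_0=\Prm(x)$ and $\delta(\Prm(x))^{-1}dx=d^*x$. We identify $L/K$ with $E_+$ by $g\mapsto g(e)$. Theorem \ref{thm:main} now gives the following.

\begin{corollary}
Let $\varphi$ be any drift on $E_+$. Under $\P^\varphi$, the processes $Z_t=\Prm(\iota_t)g_t$ and $Z_t(e)$ are Markovian, and so is $\lambda$ if $\varphi$ is $K$-invariant. Given $\Fc_t^Z$, the law of $\ell_t$ is proportional to
$$\varphi\big((Z_t^*)^{-1}(x^2)\big)\exp\left(-\half\langle\lambda_t^{-1},x\rangle-\half\langle e,x^{-1}\rangle\right)d^*x .$$
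\end{corollary}

For $\varphi=\det^{p/2}$ we have $\nabla\log\varphi=2p\,\mathrm{id}$, and the conditional law depends only on $\lambda_t$. This is Theorem \ref{thm:CD}. For real symmetric matrices, $Z_t(e)^{-1}$ is the process considered in \cite[Section 5]{OC21}, up to normalization.

In discrete time, take $\varphi=\det^{p/2}$ and $\pi$ concentrated at the identity. Then $b_n=t_{x_n}wt_{x_n}$, with i.i.d.\ variables $x_n$ of law proportional to $\det(x)^p\exp(-\half\Tr(x+x^{-1}))\,d^*x$. Write $u_2(B_n)=t_{\ell_n^{-1}}$ and $\lambda_n=Z_n^*(e)$. By \eqref{eq:hua},
$$\ell_{n+1}=\Prm(x_{n+1})\ell_n+x_{n+1},\qquad\lambda_{n+1}=\Prm(x_{n+1}+\ell_n^{-1})\lambda_n .$$
These are the chains of \cite{CD}, so Theorem \ref{thm:discrete} contains the discrete main theorem of that paper.

Finally, fix a Jordan frame $(c_j)$ and let $d$ be the Peirce constant of $E$. For $s\in\R^r$, let $\mathbf p_s$ be the generalized power function \cite[Chapter VII]{FK}. The set $\Gamma$ consists of the orthogonal roots $\gamma_j:\Lrm(\sum_ia_ic_i)\mapsto a_j$, and $\rho_L=\frac d4\sum_j(2j-r-1)\gamma_j$. The drift $\mathbf p_{s/2}$ has type $\half\sum_js_j\gamma_j-\rho_L$. Theorem \ref{thm:dufresne} becomes the following statement.

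\begin{corollary}
Under the drift $\mathbf p_{s/2}$, the integral $\iota_\infty$ is finite if and only if $s_j>\frac d2(2j-r-1)$ for all $j$. In that case the law of $\iota_\infty^{-1}$ is proportional to $\mathbf p_{s/2}(x^2)\exp(-\half\Tr x)\,d^*x$.
\end{corollary}

For $s=(p,\dots,p)$ this is the Wishart law, and the condition is $p>\dim E/r-1$.

\subsection{The example of \texorpdfstring{$SO(p,q)$}{SO(p,q)}}
Take $G=SO_0(m+1,m+k)$ and $\kappa(x,y)=\half\tr(xy)$. Then $L=(\R_+^*)^m\times SO_0(1,k)$ and $L/K=\R^m\times\mathbb H^k$. Under $\P$, the process $g_tK$ consists of independent real Brownian motions $\beta^1,\dots,\beta^m$ and an independent hyperbolic Brownian motion $\xi$, started at the origin $o$. The potential is
$$V(x,y)=\sum_{i<m}i(2m+1-i)\exp(x_{i+1}-x_i)+m(m+1)\exp(-x_m)\cosh\mathrm{dist}(o,y).$$
It describes a Toda chain whose last particle interacts with a point of hyperbolic space. Let $x_1(t)$ be the first coordinate of the diffusion $Z_tK$. Computing the lower left entry of $B_t$ from \eqref{eq:bruhat} and from \eqref{eq:SDE} gives
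\begin{multline*}
\exp(x_1(t))=(2m)!\int_{0<s_1<\dots<s_{2m}<t}\cosh\mathrm{dist}(\xi_{s_m},\xi_{s_{m+1}})\\
\times\prod_{i=1}^m\exp\Big(\beta^i_{s_{i-1}}-\beta^i_{s_i}+\beta^i_{s_{2m+2-i}}-\beta^i_{s_{2m+1-i}}\Big)\,ds_1\cdots ds_{2m},
\end{multline*}
where $s_0=0$ and $s_{2m+1}=t$. This is the partition function of a semi-discrete polymer, as in \cite{OC12}, whose middle line carries a hyperbolic weight.

\subsection{Other cases}
For split groups $K$ is trivial, and we obtain another proof of the Markov property of \cite{OC12,Ch13}. In the exceptional family, $L/K$ is the product of $\R$ with the cone of positive definite $3\times3$ Hermitian matrices over $\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$. On the negative side, Theorem \ref{thm:converse} applies to $SL_{2r}(\R)$ with two blocks of size $r\ge2$. There $\gf_1$ is the non-Euclidean Jordan algebra of all $r\times r$ matrices, and $Z$ is not Markovian.

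\section{\texorpdfstring{$\Theta$}{Theta}-positive semigroups}

\subsection{Cones and coordinates}
The triple $(e,2D,f)$ is a form of the $\Theta$-principal triple of \cite{GW}. We prove the few facts that we need about it. Let $e_\alpha$ be the component of $e$ in $\uf_\alpha$, let $C_\alpha$ be the closed convex cone generated by $\Ad(L)e_\alpha$, and put $C_\Theta=\sum_\alpha C_\alpha$.

\begin{lemma}\label{lem:cones}
The pair $(G,\Theta)$ is $\Theta$-positive if and only if some $e\in\gf_1$ satisfies {\rm(H1)} and {\rm(H2)}. For such an $e$, the cones $C_\alpha$ are non-zero, and there is $\varepsilon>0$ such that
\begin{equation}\label{eq:acute}
\kappa(f,v)\ge\varepsilon|v|,\qquad v\in C_\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $e=\sum_\alpha e_\alpha$ be any $K$-fixed element of $\gf_1$. We have $[e_\alpha,e_\beta^*]=0$ for $\alpha\ne\beta$, since no root has coefficients of both signs. The element $[e,e^*]$ of $\pp$ commutes with $\kf$. It also commutes with $\pp$, because $\kappa([[e,e^*],\pp],\kf)=0$. So it lies in the subspace $\mathfrak z\subset\af$ on which the simple roots outside $\Theta$ vanish. For $x\in\mathfrak z$,
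$$\kappa([e,e^*],x)=\sum_{\alpha\in\Theta}|e_\alpha|^2\alpha(x).$$
On the other hand, $\kappa(2D,x)$ is a positive multiple of $\sum_{\gamma>0}\gamma(D)\gamma(x)$, where roots are counted with multiplicity. It is therefore of the form $\sum_{\alpha\in\Theta}a_\alpha\alpha(x)$ with all $a_\alpha>0$. Thus (H1) holds exactly when $|e_\alpha|^2=a_\alpha$ for every $\alpha$.

If $(G,\Theta)$ is $\Theta$-positive, averaging a non-zero vector of each invariant cone over $K$ gives non-zero $K$-fixed vectors $e_\alpha$. Rescaling them gives (H1).

Conversely, assume (H1) and (H2), so that all $e_\alpha$ are non-zero. Put $\varepsilon=\min_{\gamma\in\Gamma}|e^\gamma|$. For $v=\Ad(k\exp(x)k')e_\alpha$ with $x\in\af$ and $k,k'\in K$, summing over the roots of $\Gamma$ which occur in $\uf_\alpha$ gives
$$\kappa(f,v)=(v,e)=\sum_\gamma\exp(\gamma(x))|e^\gamma|^2\ge\varepsilon|v| .$$
As $L=K\exp(\af)K$, convexity yields \eqref{eq:acute}. In particular $C_\alpha$ contains no line.
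\end{proof}

Let $\widehat L$ be the centralizer of $D$ in $G$. Its identity component is $L$, and $P=\widehat LU$ is the parabolic subgroup attached to $\Theta$. Since $wUw^{-1}=U^*$, the open Bruhat cell is $\Omega=Uw\widehat LU$, and the product map $U\times\widehat L\times U\to\Omega$ is a diffeomorphism. The opposite open cell is $\Omega^*=P^*w^{-1}U^*=U^*w^{-1}P^*$. Let $U_{\ge0}$ be the semigroup generated by the sets $\exp(C_\alpha)$, and let $U_{>0}$ be its interior in $U$. The next statement is the only result of \cite{GW} used in the proofs.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{GW}}]\label{thm:GW}
The set $U_{>0}$ is a connected component of $U\cap\Omega^*$, and its closure is $U_{\ge0}$. It is invariant under conjugation by $L$, and it contains $U_{\ge0}U_{>0}$ and $U_{>0}U_{\ge0}$.
\end{thm}

A component is relatively closed, so $U_{\ge0}\cap\Omega^*=U_{>0}$. By Trotter's formula, $\exp(C_\Theta)\subset U_{\ge0}$. Since $\exp(f)=\exp(e)w\exp(e)\in\Omega$, we get $\exp(e)\in U_{>0}$. We put $\overline\Bc=U_{\ge0}^*L$.

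\begin{proposition}\label{prop:chart}
We have $\Bc=U_{>0}^*L$, and $\Bc$ is a semigroup. The map $(u_1,\hw)$ is a diffeomorphism from $\Bc$ onto $U_{>0}\times L$, and $u_2(\Bc)\subset U_{>0}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:GW}, $U_{>0}^*L$ is a semigroup, and it is the component of $\exp(f)$ in $P^*\cap\Omega=(U^*\cap\Omega)\widehat L$. So it equals $\Bc$.

The maps $b\mapsto bU$ on $P^*$ and $(u,z)\mapsto uwzU$ on $U\times\widehat L$ are open embeddings into $G/U$. The point $bU$ is in the second image exactly when $b\in\Omega$. The point $uwzU$ is in the first image exactly when $u\in P^*Uw^{-1}=\Omega^*$. The change of charts is thus a diffeomorphism $P^*\cap\Omega\to(U\cap\Omega^*)\times\widehat L$. It sends $\exp(f)$ to $(\exp(e),1)$, hence $\Bc$ onto $U_{>0}\times L$.

Finally $u_2(b)\in Lw^{-1}UP^*\subset\Omega^*$ and $u_2(\exp f)=\exp(e)$. The last claim follows by connectedness.
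\end{proof}

The group $K$ commutes with $w$ and preserves $\chi$, $\delta$ and $du$. Therefore
\begin{equation}\label{eq:equiv}
m_{kzk'}\text{ is the image of }m_z\text{ under }b\mapsto kbk',\qquad k,k'\in K.
\end{equation}

\begin{lemma}\label{lem:paths}
Let $g$ be any continuous path in $L$ with $g_0=1$. Define $N$ by \eqref{eq:SDE} and put $B=Ng$. Then $B_s^{-1}B_t\in\overline\Bc$ for $s\le t$, and $B_t\in\Bc$ for $t>0$. Under {\rm(H1)} alone, $B_t\in UwLU$ for all small $t>0$.
\end{lemma}

\begin{proof}
The path $n_s=t^DN_{ts}t^{-D}$ solves $\dot n_s=n_s\Ad(g_{ts})f$. So $t^DN_tt^{-D}\to\exp(f)$ as $t\to0$. The set $UwLU$ is open and stable under multiplication by $L$ on both sides, which gives the last claim.

Now assume (H2). We have $(\Ad(g_s)f)^*=\Ad(g_s^*)^{-1}e\in C_\Theta$. Approximating $g$ by step functions and using that $U_{\ge0}$ is closed, we get $N_s^{-1}N_t\in U_{\ge0}^*$. This is the first claim. For small $t$ we then have $N_t\in U_{\ge0}^*\cap\Omega=U_{>0}^*$. This persists for all $t$, because $U_{>0}^*U_{\ge0}^*\subset U_{>0}^*$.
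\end{proof}

\subsection{Estimates}
The letters $C$ and $M$ denote constants which may change from line to line. Let $u=\exp(v_1)\cdots\exp(v_j)$ with all $v_i\in C_\Theta$. Any product of $n_0$ matrices of $\uf$ vanishes, and $\chi(u)\ge\varepsilon\sum_i|v_i|$ by \eqref{eq:acute}. Expanding the exponentials, we obtain
\begin{equation}\label{eq:poly}
\|u^{\pm1}\|\le C\Big(1+\sum_i|v_i|\Big)^{n_0}\le C(1+\chi(u))^{n_0}.
\end{equation}
In particular $\chi$ is non-negative and proper on $U_{\ge0}$.

Let $\varphi$ be a drift. Harnack's inequality and interior elliptic estimates, applied at the origin to the translates of $\varphi$, give $|Y_1\cdots Y_j\varphi|\le C\varphi$ for fixed $Y_1,\dots,Y_j\in\lf$. So $\nabla\log\varphi$ is bounded. Consequently $\varphi(g)\le(\|g\|+\|g^{-1}\|)^M$, and $\exp(-ct)\varphi(g_t)$ is a true martingale under $\P$.

\begin{lemma}\label{lem:estimates}
The function $W$ is non-negative and proper on each fibre $\Bc(z)$. For $j\ge0$, $Y_1,\dots,Y_j\in\lf$ and $\hw(b)$ in a compact set,
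$$|Y_1\cdots Y_j(F\varphi)|\le C(1+W)^M\exp(-W)\le C\exp(-\chi(u_1)/2),$$
and the last function is integrable on $U_{>0}$. Hence $\psi_\varphi$ is finite and smooth, and it may be differentiated under the integral sign.
\end{lemma}

\begin{proof}
Take a sequence in $\Bc(z)$ along which $W$ is bounded. By \eqref{eq:poly}, $u_1$ and $u_2$ converge along a subsequence. The corresponding limit of $b$ lies in $U^*L\cap\Omega$ and in the closure of $\Bc$, hence in $\Bc(z)$. So $W$ is proper.

By \eqref{eq:poly}, the quantities $|\log u_1|$, $|\log u_2|$ and $\|b^{\pm1}\|$ are bounded by $C(1+W)^M$. So is $\|\wt(b)^{\pm1}\|$, since $\wt(b)$ is the block diagonal part of the block triangular matrix $b$ in the eigenspaces of $D$. Right multiplication by $g\in L$ reads $(u_1,z)\mapsto(u_1,zg)$ in our chart. It preserves $\delta(\hw)/\delta(\wt)$ and replaces $u_2$ by $g^{-1}u_2g$. The derivatives of $W$ along $\lf$ are therefore linear forms in $\log u_2$, and the bound follows. Finally, $du$ is a Lebesgue measure in the coordinate $\log u$, whose norm is bounded on $U_{>0}$ by a polynomial in $\chi(u)$. This gives the integrability.
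\end{proof}

\subsection{Canonical measures}
We view $U^*L$ as an open subset of $G/U$, and denote by $u\cdot b$ the left action of $u\in U$ on $G/U$. Functions on $\Bc$ are extended by zero. We have $u\cdot b\in U^*L$ exactly when $ub\in\Oc$, and then
$$u\cdot b=[ub]_-[ub]_0=ub\,[ub]_+^{-1}.$$
In the chart $(u_1,\hw)$, the action is $(u_1,z)\mapsto(uu_1,z)$. For $ub\in\Oc$, set
$$J(u,b)=\exp\big(\chi([ub]_+)-\chi(u)\big)\,\frac{\delta([b]_0)}{\delta([ub]_0)} .$$
If $b$ and $u\cdot b$ are both in $\Bc$, then $u_2(u\cdot b)=u_2(b)[ub]_+^{-1}$. Hence
\begin{equation}\label{eq:cocycle}
\hw(u\cdot b)=\hw(b),\qquad F(u\cdot b)=J(u,b)F(b).
\end{equation}

The next lemma says that the domain of this action is controlled by the endpoint of a positive path.

\begin{lemma}\label{lem:uniform}
Let $\Phi\in C_c(\Bc)$. There are a compact set $Q\subset\Bc$ and a symmetric neighborhood $O$ of $1$ in $U$ such that the following holds for all $u\in O$.
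\begin{enumerate}
\item If $\Phi(u\cdot b)\ne0$, then $b\in Q$.
\item If $b,b'\in\overline\Bc$ and $bb'\in Q$, then $ub\in\Oc$.
\item If $b,b'\in\Bc$ and $bb'\in Q$, then $u\cdot b\in\Bc$ and $[ub]_+\cdot b'\in\Bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a compact neighborhood of the support of $\Phi$, and let $O$ be the exponential of a small ball. Then (1) holds.

For (2), write $b=ng$ and $b'=n'g'$. We have $[bb']_-=n\,(gn'g^{-1})$, so $\chi(n^*)\le\chi([bb']_-^*)$, which is bounded for $bb'\in Q$. By \eqref{eq:poly}, $n$ stays in a compact subset of $U^*\subset\Oc$. For $O$ small enough we get $un\in\Oc$, and so $ub\in\Oc$.

For (3), point (2) applied to the pair $(bb',1)$ gives $ubb'\in\Oc$. Hence $[ub]_+b'=(u\cdot b)^{-1}ubb'\in\Oc$. The elements $u\cdot b$ and $[ub]_+\cdot b'$ lie in $U^*L\cap UwLU$, depend continuously on $u$ in the connected set $O$, and belong to $\Bc$ for $u=1$. So they stay in $\Bc$.
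\end{proof}

We call a finite measure $m$ on $\Bc$ \emph{canonical} if $m=\int m_z\,q(dz)$ for some measure $q$ on $L$. Equivalently, the conditional law of $b$ given $\hw(b)=z$ under $m$ is $\Kc_1(z,\cdot)$.

\begin{proposition}\label{prop:criterion}
Let $m$ be a finite measure on $\Bc$. Suppose that for each non-negative $\Phi\in C_c(\Bc)$, and all $u$ in a neighborhood of $1$ which may depend on $\Phi$,
\begin{equation}\label{eq:criterion}
\int\Phi(u\cdot b)\,\frac{m(db)}{F(b)}=\int\Phi(b)\,\frac{m(db)}{F(b)} .
\end{equation}
Then $m$ is canonical.
\end{proposition}

\begin{proof}
By linearity, the hypothesis extends to all $\Phi\in C_c(\Bc)$. Fix $\Phi_2\in C_c(L)$ and consider the distribution $\Phi_1\mapsto\int\Phi_1(u_1)\Phi_2(\hw)F^{-1}dm$ on $U_{>0}$. Differentiating \eqref{eq:criterion} at $u=1$ shows that it is annihilated by the right-invariant vector fields of $U$. These fields preserve $du$ and span every tangent space, and $U_{>0}$ is connected. So the distribution equals $q(\Phi_2)\,du$ for a constant $q(\Phi_2)$. The positive linear form $q$ is a measure on $L$, and $F^{-1}m=du\otimes q$.
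\end{proof}

\section{Proofs in discrete time}

\subsection{Products of canonical measures}
In the split case, the following statement is the geometric Littlewood--Richardson rule of \cite[Theorems 5.6.8 and 5.6.9]{Ch13}.

\begin{proposition}\label{prop:product}
The convolution of two canonical measures is canonical.
\end{proposition}

\begin{proof}
It is enough to treat $m=m_z*m_{z'}$. For $u\in U$, let $\Dc_u$ be the set of pairs $(b,b')\in\Bc(z)\times\Bc(z')$ such that $u\cdot b\in\Bc$ and $u'\cdot b'\in\Bc$, where $u'=[ub]_+$. Put
$$T_u(b,b')=(u\cdot b,\,u'\cdot b').$$
Since $[u^{-1}(u\cdot b)]_+=u'^{-1}$, the map $T_u$ is a bijection from $\Dc_u$ onto $\Dc_{u^{-1}}$. In the coordinates $(u_1(b),u_1(b'))$, it translates the first variable by $u$, and the second by an element which depends only on the first. By Fubini's theorem it preserves the product of Haar measures.

From $ubb'=(u\cdot b)(u'\cdot b')[u'b']_+$ we read
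$$u\cdot(bb')=(u\cdot b)(u'\cdot b'),\qquad J(u,bb')=J(u,b)\,J(u',b').$$
By \eqref{eq:cocycle}, the function $F(b)F(b')/F(bb')$ is then invariant under $T_u$. For non-negative $\Phi\in C_c(\Bc)$, we deduce
$$\int_{\Dc_u}\frac{\Phi(u\cdot(bb'))}{F(bb')}\,m_z(db)\,m_{z'}(db')=\int_{\Dc_{u^{-1}}}\frac{\Phi(bb')}{F(bb')}\,m_z(db)\,m_{z'}(db').$$
By Lemma \ref{lem:uniform}, for $u\in O$ each integrand vanishes outside its domain of integration. This is \eqref{eq:criterion}, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:discrete}: the Matsumoto--Yor property}\label{sub:markov}
By \eqref{eq:equiv}, $m_\pi$ is invariant under conjugation by $K$. Then \eqref{eq:mean} gives $\int\varphi(bb')\,m_\pi(db')=c_\pi\varphi(b)$, so $\P^\varphi$ is well defined.

Let $H=\prod_{i\le n}H_i(Z_i)$ with bounded $H_i\ge0$. The measure $\E[H\,;B_n\in\cdot\,]$ is obtained from $m_\pi$ by repeatedly multiplying by a function of $\hw$ and convolving with $m_\pi$. Both operations preserve canonical measures. So under $\P$ the conditional law of $B_n$ given $\Fc_n^Z$ is $\Kc_1(Z_n,\cdot)$. The density of $\P^\varphi$ on $\Fc_n^B$ is a multiple of $\varphi(B_n)$, and Bayes' formula gives point (2).

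The Markov property follows as in \cite{RP}. Under $\P^\varphi$, the chain $B$ is Markovian, with some kernel $\Pc$. By point (2), for bounded $\Phi$,
$$\E^\varphi[\Phi(Z_{n+1})\mid\Fc_n^Z]=\E^\varphi[\Pc(\Phi\circ\hw)(B_n)\mid\Fc_n^Z]=\Qc\Phi(Z_n),$$
where $\Qc(z,\cdot)$ is the image under $\hw$ of
\begin{equation}\label{eq:Q}
\Kc_\varphi\Pc(z,\cdot)=\frac{\varphi\cdot(m_z*m_\pi)}{c_\pi\,\psi_\varphi(z)} .
\end{equation}
Proposition \ref{prop:product} also shows that $\Kc_\varphi\Pc=\Qc\Kc_\varphi$ at every point $z$.

By \eqref{eq:equiv} and the invariance of $m_\pi$, the kernel $\Qc$ commutes with right translations by $K$. If $\varphi$ is left $K$-invariant, it commutes with left translations by $K$ as well. The images of $Z$ in the corresponding quotients are therefore Markovian. \qed

\section{Proofs in continuous time}

We first differentiate the Gauss decomposition. This computation gives both the Girsanov density, in Subsection \ref{sub:girsanov}, and the generator, in Subsection \ref{sub:generator}. The Dufresne identity and the converse come last.

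\subsection{Derivatives of the Gauss decomposition}
For $x\in\Oc$, let $y(x)$ be the component of $\log[x]_+$ in $\gf_1$. Put
$$h(x)=[y(x),f]\in\lf,\qquad\chi_+(x)=\chi([x]_+)=\kappa(f,y(x)).$$
Let $\rho(Y)=\half\tr(\ad Y|_\uf)$, $Y\in\lf$, be the differential of $\log\delta$.

\begin{lemma}\label{lem:gauss}
Write $x=ngu$ for the Gauss decomposition. Points {\rm(1)} and {\rm(2)} below do not require {\rm(H2)}.
\begin{enumerate}
\item Along the vector field $Y\in\lf$, we have $\dot n=0$, $g^{-1}\dot g=Y$ and $Y\chi_+=-\kappa(h,Y)$.
\item Along the vector field $f$, we have $n^{-1}\dot n=\Ad(g)f$, $g^{-1}\dot g=h$ and $f\chi_+=-\half\kappa(h,h)$.
\item We have $h\in\pp$ and $\Ac\chi_+=\half\Delta\chi_+=\rho(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Gauss factors of $x\exp(sY)$ are $n$, $g\exp(sY)$ and $\exp(-sY)u\exp(sY)$. So $Yy=[y,Y]$, and $Y\chi_+=\kappa(f,[y,Y])=-\kappa(h,Y)$.

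(2) The equation $x^{-1}\dot x=f$ is equivalent to
$$\Ad(g^{-1})(n^{-1}\dot n)+g^{-1}\dot g+\dot uu^{-1}=\Ad(u)f .$$
Let $y'$ be the component of $\log u$ in $\gf_2$. The components of $\Ad(u)f$ in degrees $-1$, $0$, $1$ are $f$, $h$ and $[y',f]+\half[y,h]$, and there is none in lower degree. This gives the first two formulas. Since $\kappa(f,[y',f])=0$, it also gives $f\chi_+=\kappa(f,\dot uu^{-1})=\half\kappa(f,[y,h])=-\half\kappa(h,h)$.

(3) By (H2), $\kappa([\gf_1,f],\kf)=\kappa(\gf_1,[f,\kf])=0$. So $[\gf_1,f]\subset\pp$. In particular $h\in\pp$, and $\kf$ annihilates $\chi_+$ by (1). Put
$$\tau_j=\tr(\ad f\ad y|_{\gf_j})=\tr(\ad y\ad f|_{\gf_{j+1}}).$$
The operator $\ad f\ad y$ maps $\lf$ into $\pp$, so (1) gives
$$\Delta\chi_+=\sum_i\kappa([f,[y,X_i]],X_i)=\tau_0 .$$
Finally $\tr(\ad h|_{\gf_j})=\tau_{j-1}-\tau_j$. Summing over $j\ge1$ gives $2\rho(h)=\tau_0$.
\end{proof}

Fix $x_0\in G$, and put $x_t=x_0B_t$ and $h_t=h(x_t)$. As long as $x_t\in\Oc$, It\^o's formula and Lemma \ref{lem:gauss} give
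\begin{gather}
d[x_t]_-=[x_t]_-\Ad([x_t]_0)f\,dt,\qquad d[x_t]_0=[x_t]_0\circ(dX_t+h_t\,dt),\label{eq:ito1}\\
d\chi_+(x_t)=-\kappa(h_t,dX_t)-\half|h_t|^2dt+\rho(h_t)\,dt,\label{eq:ito2}
\end{gather}
where the last stochastic integral is in the sense of It\^o.

For $b\in UwLU$, the Gauss factors of $w^{-1}b$ are $w^{-1}u_1w$, $\hw(b)$ and $u_2$. Put $\eta(b)=h(w^{-1}b)$. Taking $x_0=w^{-1}$ in \eqref{eq:ito1}, we get for positive times
\begin{equation}\label{eq:Z}
dZ_t=Z_t\circ(dX_t+\eta(B_t)\,dt).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}: the Matsumoto--Yor property}\label{sub:girsanov}
That $B_t\in\Bc$ is Lemma \ref{lem:paths}. Fix $t>0$. For $u\in U$, let $S_u$ be the event that $uB_s\in\Oc$ for all $s\in[0,t]$.

\begin{proposition}\label{prop:girsanov}
For every measurable functional $\Psi\ge0$ of paths on $[0,t]$,
$$\E\big[\Psi(u\cdot B)\,J(u,B_t)\,;S_u\big]=\E\big[\Psi(B)\,;S_{u^{-1}}\big].$$
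\end{proposition}

\begin{proof}
The map $b\mapsto u\cdot b$ fixes $1$. It is a homeomorphism from the open set $\Oc_u=\{b\in U^*L\ ;\ ub\in\Oc\}$ onto $\Oc_{u^{-1}}$. Exhaust $\Oc_u$ by increasing, relatively compact, open sets $\Oc^j$ containing $1$. Let $T_j$ be the exit time of $B$ from $\Oc^j$.

We use \eqref{eq:ito1} and \eqref{eq:ito2} with $x_0=u$. The process $h_s=h(uB_s)$ is adapted, takes values in $\pp$, and is bounded up to time $T_j$. Put
$$\mathcal E_s=\exp\Big(-\int_0^s\kappa(h,dX)-\half\int_0^s|h|^2\Big).$$
By Girsanov's theorem, under $\mathcal E_{t\wedge T_j}\cdot\P$ the process $\widetilde X_s=X_s+\int_0^{s\wedge T_j}h$, $s\le t$, has the law of $X$. Let $\widetilde B$ be built from $\widetilde X$ as $B$ is built from $X$. By \eqref{eq:ito1} and uniqueness for \eqref{eq:SDE}, we have $\widetilde B=u\cdot B$ up to time $T_j$. In particular $T_j$ is the exit time of $\widetilde B$ from $u\cdot\Oc^j$. Hence
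$$\E\big[\Psi(u\cdot B)\,\mathcal E_t\,;T_j>t\big]=\E\big[\Psi(B)\,;B_s\in u\cdot\Oc^j\text{ for all }s\le t\big].$$

On the event $\{T_j>t\}$, equations \eqref{eq:SDE} and \eqref{eq:ito1} give
$$\int_0^t\rho(h_s)\,ds=\log\delta([uB_t]_0)-\log\delta(g_t).$$
Together with \eqref{eq:ito2} and $\chi_+(x_0)=\chi(u)$, this shows that $\mathcal E_t=J(u,B_t)$. We conclude by monotone convergence as $j\to\infty$.
\end{proof}

Let $H\ge0$ be a bounded measurable functional of $(Z_s\ ;\ 0<s\le t)$, and let $\Phi\in C_c(\Bc)$ be non-negative. On $S_u$, the path $u\cdot B$ is of the form considered in Lemma \ref{lem:paths}, by \eqref{eq:ito1}. So it lies in $\Bc$ at all positive times. By \eqref{eq:cocycle} it has the same highest weight process as $B$. Proposition \ref{prop:girsanov}, applied to $\Psi(B)=H\,\Phi(B_t)/F(B_t)$, now reads
$$\E\Big[H\,\frac{\Phi(u\cdot B_t)}{F(B_t)}\,;S_u\Big]=\E\Big[H\,\frac{\Phi(B_t)}{F(B_t)}\,;S_{u^{-1}}\Big].$$
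Take $Q$ and $O$ from Lemma \ref{lem:uniform}, and let $u\in O$. Both integrands vanish unless $B_t\in Q$. In that case $S_u$ and $S_{u^{-1}}$ hold, because $B_t=B_s\,(B_s^{-1}B_t)$ with both factors in $\overline\Bc$. We may thus remove the two events.

By Proposition \ref{prop:criterion}, the measure $\E[H\,;B_t\in\cdot\,]$ is canonical. As $H$ is arbitrary, this gives the conditional law of point (2) for $\varphi=1$. Bayes' formula gives it for every drift. The inclusion of $\sigma$-fields is strict because $\Kc_\varphi(z,\cdot)$ has no atom.

Point (1) follows exactly as in Subsection \ref{sub:markov}. In \eqref{eq:Q}, one replaces $c_\pi$ by $\exp(cs)$, and $m_\pi$ by the law of $B_s$ under $\P$. This law is canonical and invariant under conjugation by $K$. The resulting kernels satisfy $\Kc_\varphi\Pc_s=\Qc_s\Kc_\varphi$, so they form a semigroup.

\subsection{Proof of Theorem \ref{thm:main}: the generator}\label{sub:generator}
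Put $R=F\varphi$ and $v(b)=(\nabla\log\varphi)(\wt b)$. Recall that, in the chart $(u_1,z)$, the vector fields of $\lf$ act on $z$ only and annihilate $\delta(\hw)/\delta(\wt)$. Since $\chi(u_2(b))=\chi_+(w^{-1}b)$, Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:R}
\nabla R=(\eta+v)R,\qquad \half\Delta R=\big(c+\kappa(\eta,v)+\half|\eta|^2-\rho(\eta)\big)R .
\end{equation}

\medskip\noindent{\bf Step 1: The martingale problem.}
Integrating the first identity over $\Bc(z)$, we find
$$\nabla\log\psi_\varphi(z)=\int(\eta+v)(b)\,\Kc_\varphi(z,db).$$
Under $\P^\varphi$, the process $X_t-\int_0^t(\nabla\log\varphi)(g_s)\,ds$ has the law that $X$ has under $\P$. Let $\Phi\in C_c^\infty(L)$ and $t_0>0$. By \eqref{eq:Z},
$$\Phi(Z_t)-\int_{t_0}^t\Big(\Ac\Phi(Z_s)+\kappa\big((\eta+v)(B_s),\nabla\Phi(Z_s)\big)\Big)ds,\qquad t\ge t_0,$$
is a martingale. The integrand is bounded in $L^1$, because $\int|\eta+v|\,d\Kc_\varphi(z,\cdot)$ is locally bounded in $z$ by the estimates of Lemma \ref{lem:estimates}. Conditioning it on $\Fc_s^Z$ replaces $(\eta+v)(B_s)$ by $\nabla\log\psi_\varphi(Z_s)$. This is the announced martingale problem, in the filtration of $Z$.

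\medskip\noindent{\bf Step 2: The Toda equation.}
Let $\Xi$ be the vector field on $\Bc$ whose value at $b$ is $b\,(f-\eta(b))$. By Lemma \ref{lem:gauss}, along $\Xi$ the coordinate $z$ is constant and $u_1^{-1}\dot u_1=\Ad(wz)f$. So on each fibre $\Xi$ is a left-invariant field of the unimodular group $U$, and it has zero divergence for $du_1$. The same lemma gives
$$\Xi\,\chi(u_1)=\kappa(f,\Ad(wz)f)=-V(z),\qquad\Xi\,\chi(u_2)=-\half|\eta|^2+|\eta|^2 .$$
Along $\Xi$, the weight has logarithmic derivative $-\eta$. Therefore
$$\Xi R=\big(V-\half|\eta|^2+\rho(\eta)-\kappa(\eta,v)\big)R .$$
Adding this to \eqref{eq:R}, we obtain $(\half\Delta-V-c)R=-\Xi R$.

It remains to show that $\int\Xi R\,du_1=0$. Let $\theta\in C_c^\infty(\R)$ be equal to $1$ near $0$. Since $W$ is proper on $\Bc(z)$, we have $\int\Xi\big(\theta(W/j)R\big)\,du_1=0$ for every $j\ge1$. Both $|\Xi R|$ and $R\,|\Xi W|$ are bounded by $C(1+W)^M\exp(-W)$. Dominated convergence as $j\to\infty$ ends the proof of Theorem \ref{thm:main}. \qed

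\subsection{Proof of Theorem \ref{thm:dufresne}: the Dufresne identity}
By \eqref{eq:acute} and \eqref{eq:SDE},
\begin{equation}\label{eq:V}
\varepsilon|\Ad(g)f|\le V(g)\le|e|\,|\Ad(g)f|,\qquad \chi(N_t^*)=\int_0^tV(g_s)\,ds .
\end{equation}
Put $\mu_0=\min_{\gamma\in\Gamma}(\mu,\gamma)$.

\medskip\noindent{\bf Step 1: Convergence and divergence.}
We show that, almost surely, $V(g_t)$ decays exponentially if $\mu_0>0$, and $\int_0^\infty V(g_t)\,dt=\infty$ otherwise.

The function $V$ and the law $\P$ are invariant under conjugation by $K$. By \eqref{eq:mean}, the process $V(g_t)$ has the same law under $\P^\varphi$ and under $\P^{\phi_\mu}$. This law therefore depends only on the orbit of $\mu$ under the Weyl group of $L$. By (H2), that group preserves $\Gamma$, and hence $\mu_0$. So in this step we may assume that $\varphi=\exp((\mu+\rho_L)\circ A)$, and that $(\mu,\alpha)\le0$ for every positive root $\alpha$ of $\lf$.

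Write $g_t=s_tk_t$ with $s_t=n_t\exp(A_t)$ in the group $N_L\exp(\af)\simeq L/K$. On this group the Laplacian is left-invariant and $\varphi$ is a character. So $s$ is a left-invariant diffusion under $\P^\varphi$. The eigenvalues recalled in Subsection \ref{sub:def} show that $A$ is a standard Brownian motion on $\af$ with drift $\mu$. Moreover
\begin{equation}\label{eq:Adf}
\Ad(g_t)f=\Ad(n_t)\sum_{\gamma\in\Gamma}\exp(-\gamma(A_t))\,(e^\gamma)^* .
\end{equation}

For an integer $j\ge0$ and $\tau\in[0,1]$, let $Y_{j,\tau}\in\nf_L$ be the logarithm of the $N_L$-part of $s_j^{-1}s_{j+\tau}$. Then
$$n_{j+\tau}=n_j\exp\big(\Ad(\exp A_j)Y_{j,\tau}\big).$$
The variables $\sup_\tau|Y_{j,\tau}|$ are i.i.d., and they are integrable because $s$ solves a linear stochastic differential equation. So they are almost surely $O(j)$. By our choice of $\mu$, the norm of $\Ad(\exp A_j)$ on $\nf_L$ is at most $\exp(o(j))$. The first inequality of \eqref{eq:poly} also holds in the unipotent group $N_L$, and it gives $\|n_t^{\pm1}\|\le\exp(o(t))$. By \eqref{eq:Adf}, we get $V(g_t)\le\exp(-\mu_0t+o(t))$.

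Now suppose that $\mu_0\le0$. Among the roots $\gamma\in\Gamma$ with $(\mu,\gamma)=\mu_0$, choose one of maximal height. No other root of $\Gamma$ exceeds $\gamma$ by a sum of positive roots of $\lf$, as it would be a higher minimizer. So $\Ad(n_t)$ does not change the component of weight $-\gamma$ in \eqref{eq:Adf}, and $V(g_t)\ge\varepsilon^2\exp(-\gamma(A_t))$. Since $\gamma(A_t)$ is a Brownian motion with non-positive drift, the integral of $V(g_t)$ diverges.

We return to the original drift. If $\mu_0\le0$, then \eqref{eq:V} shows that $\|N_t\|\to\infty$. If $\mu_0>0$, then $|\Ad(g_t)f|$ decays exponentially. So $N_t$ converges, and $N_\infty\in N_1U_{\ge0}^*\subset\Bc$.

\medskip\noindent{\bf Step 2: The limiting law.}
Assume $\mu_0>0$. The point of $\Bc$ with coordinates $(u,z)$ is $[uw]_-[uw]_0z$. In particular $N_\infty=[u_1(N_\infty)w]_-$. At this point,
$$\wt=[uw]_0z,\qquad\chi(u_2)=-\kappa\big(\Ad(z)f,\log[uw]_+\big).$$
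Hence $0\le\chi(u_2)\le CV(z)$ when $u$ stays in a compact subset of $U_{>0}$.

By Theorem \ref{thm:main}, the law of $B_t$ under $\P$ is $\int m_z\,q_t(dz)$, and $q_t$ is invariant under conjugation by $K$. Denote the measure \eqref{eq:gamma} by $\omega$. Let $\Phi\in C_c(U_{>0})$ be non-negative. Averaging over the conjugates of $z$ and using \eqref{eq:mean}, we find
\begin{align*}
&\E^\varphi\big[\Phi(u_1(B_t))\exp\big(\chi(u_2(B_t))\big)\,;V(Z_t)\le1\big]\\
&\qquad=\exp(-ct)\int_{\{V\le1\}}\int_{U_{>0}}\Phi(u)\exp(-\chi(u))\frac{\varphi([uw]_0z)}{\delta([uw]_0)}\,du\,q_t(dz)=a_t\int\Phi\,d\omega,
\end{align*}
where $a_t=\exp(-ct)\int_{\{V\le1\}}\phi_\mu\,dq_t$ does not depend on $\Phi$.

We have $u_1(B_t)=u_1(N_t)\to u_1(N_\infty)$. Also $Z_t=\hw(N_t)g_t$, so $V(Z_t)\to0$. By bounded convergence, the left-hand side tends to $\E^\varphi[\Phi(u_1(N_\infty))]$. Therefore $a_t$ has a finite limit $a$, and the law of $u_1(N_\infty)$ is $a\,\omega$. \qed

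\subsection{Proof of Theorem \ref{thm:converse}: the converse}
If (H2) holds, then $\zeta=\infty$ and Theorem \ref{thm:main} applies. Suppose that (H2) fails. Since $K$ is connected, there is $Y\in\kf$ with $[f,Y]\ne0$. The function
$$\Lambda(b)=\kappa(Y,\eta(b))=\kappa([f,Y],\log u_2(b))$$
is then a non-zero linear form in $\log u_2(b)$. By Lemma \ref{lem:paths}, we can fix $t>0$ with $\P(\zeta>t)>0$.

Equation \eqref{eq:Z} does not use (H2), and $X$ has no component in $\kf$. So for $0<s<s'<\zeta$,
$$\int_s^{s'}\kappa(Y,Z^{-1}\circ dZ)=\int_s^{s'}\Lambda(B_\tau)\,d\tau .$$
Up to null sets, the left-hand side is a measurable function of the restriction of $Z$ to $[s,s']$. Taking the left and right derivatives at $t$, we see that $\Lambda(B_t)\mathbf 1_{\{\zeta>t\}}$ is measurable with respect to both the past and the future of $Z$ at time $t$. If $Z$ were Markovian, this variable would be independent of itself given $Z_t$. It would then be almost surely a function of $Z_t$.

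By assumption $\pp$ generates $\lf$. By (H1) and the representation theory of $\mathfrak{sl}_2$, we have $[\lf,f]=\gf_{-1}$, and $\gf_{-1}$ generates the Lie algebra of $U^*$. So the generator $\half\Delta+f$ of $B$ satisfies the parabolic H\"ormander condition on $U^*L$, and $B_t$ has a density \cite{Ho}. The pair $(\hw,u_2)$ is a chart on $U^*L\cap UwLU$, as one sees by embedding this set into $U\backslash G$. In this chart, Fubini's theorem shows that the set where $\Lambda$ equals a given measurable function of $\hw$ is negligible. This contradicts $\P(\zeta>t)>0$, so $Z$ is not Markovian.

The last assertion of the theorem follows from Lemma \ref{lem:cones}. \qed

\end{document}
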